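\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cptwo}{\CC P^2}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Knotted tubes and surface complements]{Knotted tubes and complements of smooth surfaces in prescribed $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

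\begin{document}

\begin{abstract}
We construct a smoothly embedded torus in $\cptwo$, homologous to a line, whose complement is not simply connected. This is the smallest possible counterexample to a question of Kronheimer, which Hughes and Ruberman answered using $4$-manifolds that are not specified in advance. More generally, every second homology class of every closed oriented smooth $4$-manifold is represented by a surface of explicitly bounded genus whose meridian has infinite order. With the genus left free, we realise Thompson's group $V$ in every primitive class of every closed simply connected smooth $4$-manifold, and we characterise the groups of surfaces of each positive degree in $\cptwo$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\Sigma$ be a surface smoothly embedded in a simply connected $4$-manifold $X$. The group $\pi_1(X-\Sigma)$ is normally generated by a meridian, and it is perfect when the class $[\Sigma]$ is primitive. Kim and Ruberman~\cite{KR} realised every finitely presented perfect group with a single normal generator in this way, using surfaces of self-intersection zero in $4$-manifolds built for the purpose. Kronheimer~\cite[Problem 4.109]{Kirby} asked whether the group has to be trivial once $\Sigma\cdot\Sigma$ is non-zero and square-free.

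Hughes and Ruberman~\cite{HR} showed that it does not. Their main theorem provides, for each $n\in\Z$, a surface of self-intersection $n$ with non-trivial group in \emph{some} simply connected $X$, which can be taken spin if $n$ is even. The manifold is assembled from an abstract null-bordism, and the argument does not identify it or bound its second Betti number. In this paper the manifold and the homology class are given in advance. We begin with the most basic case.

\begin{thmx}\label{thm:torus}
There is a smoothly embedded torus $T\subset\cptwo$, homologous to a line, with $\pi_1(\cptwo-T)\neq\{1\}$. In fact, the boundary of a tubular neighbourhood of $T$ is $\pi_1$-injective in $\cptwo-T$.
\end{thmx}

This is optimal in the following sense. A non-zero self-intersection requires $b_2(X)\geq1$. When $b_2(X)=1$, a square-free self-intersection equals $\pm1$, and a sphere of self-intersection $\pm1$ has simply connected complement because its meridian lies in a $3$-sphere. Theorem~\ref{thm:torus} comes from the case $(g,n)=(0,1)$ of a general statement.

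\begin{thmx}\label{thm:genus}
Let $X$ be any closed oriented $4$-manifold and let $\Sigma\subset X$ be a surface of genus $g$ and self-intersection $n$. Then $\Sigma$ is homologous to a surface $\Sigma'$ of genus
\[3g+\max\{3|n|-2,\,0\}\]
whose meridian has infinite order in $\pi_1(X-\Sigma')$.
\end{thmx}

Applying this to sections of the two $S^2$-bundles over $S^2$ gives the main theorem of~\cite{HR} with a primitive class and $b_2(X)=2$ for every $n$, and with $X=S^2\times S^2$ for every even $n$.

If we give up control of the genus, we can prescribe the group as well. We say that $\Sigma$ \emph{has group $(G,\mu)$} if there is an isomorphism $\pi_1(X-\Sigma)\to G$ taking an oriented meridian to $\mu$. For commuting elements $\mu,c\in G$, let $\mu\wedge c\in H_2(G)$ be the class of the torus that they define.

\begin{thmx}\label{thm:groups}
Let $X$ be a closed simply connected $4$-manifold, and let $\alpha\in H_2(X)$ have multiplicity $d$ and square $n$. Let $G$ be a finitely presented group, normally generated by $\mu$, with $H_1(G)\cong\Z/d$. Suppose that
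\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:H2} $H_2(G)$ is generated by the classes $\mu\wedge c$, where $c$ commutes with $\mu$;
\item\label{c:H3} there are an oriented circle bundle $Y$ of Euler number $n$ over a surface and a homomorphism $\varphi\colon\pi_1(Y)\to G$ taking the fibre to $\mu$, such that $\varphi_*[Y]=0\in H_3(G)$.
\end{enumerate}
Then $\alpha$ is represented by a surface with group $(G,\mu)$. Condition \ref{c:H3} is always necessary for this conclusion, and condition \ref{c:H2} is necessary when $X=\cptwo$ and $d\geq1$.
\end{thmx}

In particular, this characterises the groups of surfaces of each positive degree in $\cptwo$. A necessary and sufficient condition for arbitrary $(X,\alpha)$ is given in Theorem~\ref{thm:criterion}.

\begin{corx}\label{cor:simple}
Let $P$ be Thompson's group $V$ or the Mathieu group $M_{23}$. In every closed simply connected $4$-manifold $X$, every class of multiplicity $d$ is represented by a surface $\Sigma$ with $\pi_1(X-\Sigma)\cong P\times\Z/d$.
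\end{corx}

Theorems~\ref{thm:torus} and~\ref{thm:genus} have two ingredients. The first is a version of Norman's tubing trick~\cite{Norman} in which the tube is knotted, so that the group of the old complement \emph{injects} into that of the new one (Proposition~\ref{prop:tube}). The second is an immersed sphere in $S^4$ with three double points, all of whose Clifford tori are $\pi_1$-injective (Proposition~\ref{prop:sphere}). In self-intersection zero, tori in $S^4$ with $\pi_1$-injective peripheral subgroup, and even with aspherical complement, have been constructed by Baykur~\cite{Baykur} by other means. In Theorem~\ref{thm:groups}, condition \ref{c:H2} comes from Simon's characterisation~\cite{Simon} of the groups of surfaces in $S^4$, and condition \ref{c:H3} is the bordism hypothesis of~\cite[Lemma 2.2]{HR}. The idea of using $V$ and sporadic groups is also from~\cite{HR}.

We do not know whether, for $g\geq1$, a non-trivial group can always be obtained without raising the genus. In Section~\ref{sec:minimal} we settle this for $\cptwo$, and show that it fails in general for finite groups.

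\begin{remark}\label{rem:conventions}
We use the following conventions.
\begin{enumerate}[label=(\roman*)]
\item Manifolds and embeddings are smooth, and $4$-manifolds are connected and oriented. Surfaces are closed, connected and oriented unless we say otherwise. Homology has integer coefficients.
\item A class $\alpha\neq0$ has \emph{multiplicity} $d\geq1$ if it is $d$ times a primitive class. The zero class has multiplicity $0$, and $\Z/0=\Z$.
\item If $X$ is simply connected and $W$ is the exterior of a surface in the class $\alpha$, there is an exact sequence
\begin{equation}\label{eq:W}
H_2(W)\longrightarrow H_2(X)\xrightarrow{\ \alpha\cdot\ }\Z\longrightarrow H_1(W)\longrightarrow0,
\end{equation}
in which $1\in\Z$ goes to the meridian. Thus $H_1(W)\cong\Z/d$.
\end{enumerate}
\end{remark}

\section{From group theory to knotted tubes}\label{sec:tubes}

\subsection*{Colourings}
Let $Z$ be a compact connected oriented manifold of dimension $3$ or $4$. Let $L\subset Z$ be a compact, properly embedded, oriented submanifold of codimension two, possibly empty or disconnected. Given a group $K$ and an element $c\in K$, a \emph{$(K,c)$-colouring} of $L$ is a map $h\colon Z-L\to BK$ that takes every oriented meridian to a loop freely homotopic to $c$. We use two standard moves. Each changes $L$ and $h$ only inside a ball in the interior of $Z$, and so preserves the homology class of $L$.

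\begin{enumerate}[label=(M\arabic*)]
\item\label{m:sphere} Add to $L$ an unknotted sphere of codimension two in a ball disjoint from $L$. This adds a free generator to $\pi_1(Z-L)$, which we may send to any conjugate of $c$.
\item\label{m:handle} Take an arc meeting $L$ exactly in its endpoints. Suppose that the oriented meridians at its two ends, based by means of the arc, have the same image $c'\in K$. Attach a $1$-handle to $L$ along the arc, respecting orientations. This is a band in dimension $3$ and a tube in dimension $4$.
\end{enumerate}
To see that the colouring survives \ref{m:handle}, take a ball neighbourhood $B$ of the arc. The group $\pi_1(B-L)$ is free on the two meridians. So on $B-L$ the map $h$ is homotopic to the map to $S^1$ given by linking number with $L$, followed by the loop $c'$. Linking number with the new submanifold gives the same map on $\partial B-L$ up to homotopy, and this provides the new colouring. In dimension $4$, the effect of \ref{m:handle} on $\pi_1(Z-L)$ is exactly to identify the two meridians, by van Kampen's theorem; see~\cite{Boyle}.

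The next lemma is in the spirit of the description of the quotients of knot groups in~\cite{GA,Johnson}.

\begin{lemma}\label{lem:join}
Suppose that $K$ is finitely generated and normally generated by $c$. Any $(K,c)$-coloured $L$ can be made non-empty and connected, with $h$ surjective on $\pi_1$, by moves \ref{m:sphere} and by moves \ref{m:handle} between distinct components.
\end{lemma}
\begin{proof}
Finitely many conjugates of $c$ generate $K$, so we can use \ref{m:sphere} to make $L$ non-empty and $h_*$ surjective. Now take an arc between two components. The meridians at its ends have conjugate images in $K$. Since $h_*$ is surjective, we can reroute the arc around a loop so that these images become equal. Then \ref{m:handle} joins the two components. The map $h_*$ is still surjective, so we can repeat.
\end{proof}

\subsection*{Enlarging a group around a central element}
Let $H$ be a finitely generated group with a distinguished central element $y$ of infinite order. An \emph{enlargement} of $H$ is a finitely generated group containing $H$ in which $y$ is still central. We call $c\in H$ \emph{generic} if $\gen{c,y}\cong\Z^2$. Part (b) below adapts a device of Baumslag--Dyer--Heller~\cite{BDH}, and uses their theorem that every group embeds in an acyclic group.

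\begin{lemma}\label{lem:enlarge}
Let $H$ and $y$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any two generic elements of $H$ are conjugate in some enlargement.
\item Any class in $H_2(H)$ vanishes in some enlargement.
\item Any generic element of $H$ normally generates some enlargement.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For generic elements $c$ and $c'$, take the HNN extension along the isomorphism $\gen{c,y}\to\gen{c',y}$ given by $c\mapsto c'$ and $y\mapsto y$.

(b) Write the class as $f_*[S]$, where $S$ is a surface of positive genus and $f\colon\pi_1(S)\to H$ is a homomorphism. Choose an embedding $i\colon\pi_1(S)\to A$ with $A$ acyclic. The group $\pi_1(S)\times\gen y$ embeds in $H\times A$ and in $A\times\gen y$ by
\[(\gamma,y^j)\mapsto(f(\gamma)y^j,\,i(\gamma))\qquad\text{and}\qquad(\gamma,y^j)\mapsto(i(\gamma),\,y^j).\]
The resulting amalgamated product contains $H$, and $y$ is central in it. The inclusion $H\to H\times A$ and the projection $H\times A\to H$ induce inverse isomorphisms on homology, so $f_*[S]$ becomes $(f,i)_*[S]$ in $H_2(H\times A)$. In the amalgam this is the image of $i_*[S]\in H_2(A)=0$. Homology commutes with direct limits, so the class already vanishes in a finitely generated subgroup containing $H$.

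(c) Let $c$ be generic, and let $h_0=1,h_1,\dots,h_r$ generate $H$. Form the enlargement $H'=\gen{H,s\mid[s,y]=1}$. Since $H'/\gen y=(H/\gen y)*\gen s$, the elements $c$ and $h_js$ generate a free group of rank two modulo $y$. Hence $\gen{c,h_js,y}\cong F_2\times\Z$ for each $j$. Now consider
\[\gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\delta=\begin{pmatrix}1&0\\4&1\end{pmatrix}\]
in $\PSL_2(\Z)$. They generate a free group of rank two, and $\gamma$ normally generates $\PSL_2(\Z)$. For each $j$, amalgamate a copy of $\PSL_2(\Z)\times\gen y$ to $H'$ by identifying $(\gamma,\delta,y)$ with $(c,h_js,y)$. The result is an enlargement of $H$. Killing $c$ in it kills each copy of $\PSL_2(\Z)$ and hence each $h_js$. It therefore kills $s$ and all of $H$, including $y$, and the quotient is trivial.
\end{proof}

\subsection*{Removing double points}
A \emph{nodal surface} $F$ in a closed $4$-manifold $X$ is an immersed closed oriented surface, possibly disconnected, whose only singularities are transverse double points. We call these \emph{nodes}. By a \emph{component} of $F$ we mean a component of its domain. Near a node, $F$ looks like $\{zw=0\}\subset\CC^2$. The \emph{Clifford torus} of the node is $\{|z|=|w|=\varepsilon\}$; its fundamental group is generated by meridians of the two sheets. We call a node \emph{essential} if its Clifford torus is $\pi_1$-injective in $X-F$.

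\begin{prop}\label{prop:tube}
Let $F\subset X$ be a nodal surface all of whose nodes are essential. Let $A$ be a component containing at least four preimages of nodes, and let $p,q\in A$ be preimages of two nodes of opposite sign. Then these two nodes can be removed, without creating others, by cutting discs out of the two sheets that cross $A$ at $p$ and $q$ and joining the boundaries by a tube. The tube can be chosen so that the resulting nodal surface $F'$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F'$ is oriented compatibly with $F$ and is homologous to $F$.
\item There is an injection $\pi_1(X-F)\to\pi_1(X-F')$ taking meridians to meridians.
\item All nodes of $F'$ are essential.
\end{enumerate}
\end{prop}

We call this \emph{tubing along $A$}. The two crossing sheets are allowed to belong to $A$. The proof uses the space obtained by attaching a $2$-cell to $BK$, which was used by Kjuchukova and Orr~\cite{KO} to extend quotients of knot groups over surfaces in the $4$-ball.

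\begin{proof}
\emph{Step 1: the shape of the tube.} Let $Q$ be obtained from $A$ by deleting small open discs around all preimages of nodes other than $p$ and $q$. Then $Q$ is embedded in $X$ and has at least two boundary circles. Choose a thin tubular neighbourhood $Q\times D^2$ such that
\[F\cap(Q\times D^2)=(Q\times\{0\})\cup(\{p,q\}\times D^2).\]
Put $Z=Q\times[0,1]$, where $[0,1]$ is the radial coordinate of $D^2$. Let $J\subset Z$ be any properly embedded arc from $(p,1)$ to $(q,1)$, vertical near its ends. Rotating $J$ in the $D^2$ factor sweeps out an embedded annulus $J\times S^1$ disjoint from $Q\times\{0\}$. Define $F'$ by replacing the two discs $\{p,q\}\times D^2$ with this annulus. The orientation extends over the annulus because the nodes have opposite signs. The homology class does not change because $H_2(Q\times D^2)=0$. This proves (1), whatever the choice of $J$.

Write $Q^\circ=Q-\{p,q\}$ and $\pi=\pi_1(X-F)$, and let $E$ be the complement in $X-F$ of the interior of $Q\times D^2$. Both $(Q\times D^2)-F$ and $\partial(Q\times D^2)-F$ deformation retract onto $Q^\circ\times S^1$. By van Kampen's theorem, $\pi_1(E)=\pi$, and $\pi_1(X-F')$ is the pushout of
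\begin{equation}\label{eq:pushout}
\pi\longleftarrow\pi_1(Q^\circ)\times\Z\longrightarrow\pi_1(Z-J)\times\Z,
\end{equation}
where $Q^\circ$ is identified with $Q^\circ\times\{1\}\subset Z$. The space $E$ contains a meridian of each component of $F$, and Clifford tori for the remaining nodes. So (2) and (3) follow if we can choose $J$ so that $\pi$ injects into the pushout.

Let $H\leq\pi$ be the image of $\pi_1(Q^\circ)\times\Z$, let $y\in H$ be the image of the generator of $\Z$, and let $\rho\colon\pi_1(Q^\circ)\to H$ be the restriction to the first factor. Then $H$ is finitely generated and $y$ is central. Let $\ell$ be a boundary circle of $Q$, or a small circle around $p$ or $q$. The torus $\ell\times S^1$ is isotopic in $X-F$ to a Clifford torus. As all nodes are essential, $y$ has infinite order and $\rho(\ell)$ is generic.

\emph{Step 2: the choice of the arc.} We claim that there are an enlargement $K$ of $H$ and an arc $J$ such that $\rho$ extends to a homomorphism $\pi_1(Z-J)\to K$.

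Let $c$ and $c'$ be the images under $\rho$ of positively oriented circles around $p$ and $q$. Since $Q$ has at least two boundary circles, there is a homomorphism $\rho_0\colon\pi_1(Q)\to\gen c\cong\Z$ which is non-trivial on each of them. By Lemma~\ref{lem:enlarge}(a), applied several times, there is an enlargement $K_1$ in which $c'$ is conjugate to $c^{-1}$, and in which $\rho(\ell)$ is conjugate to $\rho_0(\ell)$ for every boundary circle $\ell$ of $Q$.

Attach a $2$-cell to $BK_1$ along $c$, and define a map
\[\psi\colon\partial Z\longrightarrow BK_1\cup_cD^2\]
as follows. On $Q\times\{0\}$ take a map to $BK_1$ inducing $\rho_0$. On $Q\times\{1\}$, outside small discs around $p$ and $q$, take a map to $BK_1$ inducing $\rho$. The conjugacies above let us extend over the annuli $\partial Q\times[0,1]$ by maps to $BK_1$. They also let us map the two small discs onto the $2$-cell by its characteristic map, with degrees $+1$ and $-1$.

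The total degree of $\psi$ over the $2$-cell is zero, so $\psi_*[\partial Z]$ comes from a class in $H_2(K_1)$. By Lemma~\ref{lem:enlarge}(b) and then (c), there is an enlargement $K$ of $K_1$ in which this class vanishes and which is normally generated by $c$. Regard $\psi$ as a map to $BK\cup_cD^2$. This space is simply connected, so up to homotopy $\psi$ factors through the sphere obtained by collapsing the $1$-skeleton of the connected surface $\partial Z$. As $\psi_*[\partial Z]=0$, the Hurewicz theorem shows that $\psi$ is null-homotopic. It therefore extends over $Z$.

Make the extension transverse to the centre of the $2$-cell, keeping it fixed on $\partial Z$. The preimage of the centre is an oriented $1$-manifold $L\subset Z$ with boundary $\{(p,1),(q,1)\}$. The complement of the centre deformation retracts onto $BK$, so $L$ has a $(K,c)$-colouring which induces $\rho$ on $Q^\circ\times\{1\}$. By Lemma~\ref{lem:join} we can make $L$ connected without changing anything on $\partial Z$. The result is the required arc $J$.

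\emph{Step 3: injectivity.} Since $y$ is central in $K$, sending the generator of $\Z$ to $y$ gives a homomorphism $\pi_1(Z-J)\times\Z\to K$. On $\pi_1(Q^\circ)\times\Z$ it agrees with the given map onto $H$. We obtain a homomorphism from the pushout \eqref{eq:pushout} to the amalgamated product $\pi*_HK$, which restricts to the inclusion on $\pi$. Hence $\pi$ injects into the pushout.
\end{proof}

\section{From twins to tori}\label{sec:twins}
Proposition~\ref{prop:tube} removes nodes in pairs of opposite sign. Three lines in general position in $\cptwo$, one with its orientation reversed, form a nodal surface of degree one. Its nodes are essential, but their signs are $+,-,-$. The next result supplies the missing positive node.

\begin{prop}\label{prop:sphere}
There is an immersed sphere $\Theta\subset S^4$ with exactly three nodes, two positive and one negative, all of which are essential.
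\end{prop}
\begin{proof}
We start from a knotted twin in the sense of Montesinos~\cite{Montesinos}. Let $k\subset B^3$ be a properly embedded arc tied in a non-trivial knot, and let $E_k$ be the knot exterior. In $S^4=(B^3\times S^1)\cup(S^2\times D^2)$ consider the embedded spheres
\[U_1=(k\times S^1)\cup(\partial k\times D^2),\qquad U_2=S^2\times\{0\},\]
with any orientations. They have trivial normal bundles and meet in one positive and one negative point. A regular neighbourhood $R$ of $U_1\cup U_2$ is a plumbing with $\pi_1(R)\cong\Z$, and the closure of its complement is $E_k\times S^1$. As $k$ is knotted, the $3$-torus $\partial R$ is $\pi_1$-injective in $E_k\times S^1$.

Take parallel copies $U_1'$ and $U_2'$ in the interior of $R$, with $U_i'$ disjoint from $U_i$. Smooth the negative point of $U_1'\cap U_2'$, replacing two small discs by an annulus compatibly with the orientations. This gives an immersed sphere $S$ with a single node, which is positive. (The model for $S$ is a component of the Fenn--Rolfsen link map~\cite{FR}.) The nodal surface
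\[F_0=U_1\cup U_2\cup S\]
has seven nodes: the node of $S$, and one positive and one negative node between each pair of distinct components. The last six are essential, since by Alexander duality the meridians of the three components form a basis of $H_1(S^4-F_0)$.

We next show that the Clifford torus at the node of $S$ is $\pi_1$-injective in $R-F_0$. The universal cover $\widetilde R$ is a plumbing along an infinite chain of spheres. Label these $U_1^j,U_2^j$ for $j\in\Z$, so that $U_1^j$ meets $U_2^j$ over the negative point and $U_2^j$ meets $U_1^{j+1}$ over the positive point. Then $S$ lifts to embedded spheres $S^j$, with $S^j$ homologous to $U_1^j+U_2^j$, and the node of $S$ lifts to the points $S^j\cap S^{j+1}$. Let $\widetilde F_0$ be the preimage of $F_0$. The cycle $S^j-U_1^j-U_2^j$ bounds a compact $3$-chain in the interior of $\widetilde R$, and intersection with this chain defines a homomorphism
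\[\lambda_j\colon H_1(\widetilde R-\widetilde F_0)\to\Z.\]
It is $\pm1$ on a meridian of $S^j$ and $0$ on a meridian of $S^i$ for $i\neq j$. So $(\lambda_0,\lambda_1)$ is injective on the fundamental group of the Clifford torus at $S^0\cap S^1$. Covering maps are $\pi_1$-injective, and our assertion follows.

The $3$-torus $\partial R$ is a deformation retract of $R-(U_1\cup U_2)$, so it is $\pi_1$-injective in the smaller space $R-F_0$. Therefore
\[\pi_1(S^4-F_0)=\pi_1(R-F_0)*_{\Z^3}\pi_1(E_k\times S^1)\]
is an amalgamated product along injections, and it contains $\pi_1(R-F_0)$. Thus all seven nodes of $F_0$ are essential.

Now apply Proposition~\ref{prop:tube} twice. First tube along $S$, using the node of $S$ and the negative point of $S\cap U_1$. The crossing sheets belong to $S$ and $U_1$, so these two spheres are joined into one sphere $S'$. The positive point of $S\cap U_1$ becomes a self-intersection of $S'$, and $S'$ meets $U_2$ in two positive and two negative points. Then tube along $S'$, using its self-intersection and a negative point of $S'\cap U_2$. This joins $S'$ to $U_2$. In both steps the component along which we tube contains six preimages of nodes. We are left with one sphere having three essential nodes, of signs $+,+,-$.
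\end{proof}

If $F\subset X$ is a nodal surface, we can take the connected sum of $(X,F)$ with $(S^4,\Theta)$ at a smooth point of a chosen component. If the meridian of that component has infinite order, then the new group is an amalgamated product $\pi_1(X-F)*_\Z\pi_1(S^4-\Theta)$ along injections. In that case the essential nodes of both summands remain essential.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Reversing the orientation of $X$ if necessary, assume that $n\geq0$. Identify a tubular neighbourhood $N$ of $\Sigma$ with the unit disc bundle of a Hermitian line bundle. Choose a small section $s$ with exactly $n$ zeros, all transverse and positive. Perturb the sections $s,-s,0$ slightly, to sections $s_1,s_2,s_3$ of norm less than $1/4$ whose graphs $\Sigma_1,\Sigma_2,\Sigma_3$ have no point common to all three. Any two of the graphs still meet transversely in exactly $n$ points. Reverse the orientation of $\Sigma_3$. Then $F=\Sigma_1\cup\Sigma_2\cup\Sigma_3$ is a nodal surface homologous to $\Sigma$. It has $n$ positive nodes, in $\Sigma_1\cap\Sigma_2$, and $2n$ negative nodes.

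Consider the map $N-F\to\CC^*\times\CC^*$ given on the fibre over $x\in\Sigma$ by
\[\zeta\longmapsto\left(\frac{\zeta-s_1(x)}{\zeta-s_3(x)},\ \frac{\zeta-s_2(x)}{\zeta-s_3(x)}\right).\]
On $\partial N$ both coordinates lie within distance $2/3$ of $1$. The map is therefore null-homotopic there, and it extends over $X-F$. The induced homomorphism $\pi_1(X-F)\to\Z^2$ sends the three meridians to $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. Any two of these are linearly independent. Hence all meridians have infinite order and all nodes are essential.

Suppose that $n=0$, so that $F$ is embedded. The three vectors are generic elements of $\Z^2\times\gen y$, where $\gen y\cong\Z$. By Lemma~\ref{lem:enlarge}, there is an enlargement $K$ in which they are all conjugate to one normal generator $c$. Thus $F$ is $(K,c)$-coloured, and Lemma~\ref{lem:join} turns it into a connected surface of genus $3g$. Its meridian maps to a conjugate of $c$ and so has infinite order.

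Now suppose that $n\geq1$. Take the connected sum of $\Sigma_1$ with $n$ copies of $\Theta$. The resulting nodal surface has $3n$ nodes of each sign, all essential, and its first component has self-intersections of both signs. Tube along the first component, using a negative self-intersection and a point of $\Sigma_1\cap\Sigma_2$. Then tube along the merged component, using a positive self-intersection and a point of $\Sigma_1\cap\Sigma_3$. Both times there are more than four preimages of nodes on the component in question. These two tubes join the three components into one, of genus $3g$, which has $3n-2$ essential nodes of each sign.

As long as a pair of nodes remains, the single component contains at least four preimages of nodes. So we can apply Proposition~\ref{prop:tube} another $3n-2$ times, raising the genus by one each time. The result is an embedded surface of genus $3g+3n-2$ homologous to $\Sigma$. By part (2) of the proposition, its meridian has infinite order.
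\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Apply Theorem~\ref{thm:genus} to a line in $\cptwo$. We obtain a torus $T$ of self-intersection one whose meridian has infinite order. The boundary of its tubular neighbourhood has as fundamental group the integer Heisenberg group, whose centre is generated by the meridian. A non-trivial normal subgroup of a nilpotent group meets the centre non-trivially, so the Heisenberg group injects into $\pi_1(\cptwo-T)$.
\end{proof}

\begin{remark}[The smallest spin manifold]\label{rem:spin}
The diagonal class of $S^2\times S^2$ is also represented by a torus whose meridian has infinite order. Take three horizontal spheres $A_1,A_2,A_3$ and three vertical spheres $B_1,B_2,B_3$, and reverse the orientations of $A_3$ and $B_3$. There are five positive and four negative nodes. All are essential, as the complement is a product of two thrice-punctured spheres. Sum $A_1$ with the mirror image of $\Theta$. Then join $B_1,B_3,A_2,B_2,A_3$ to it in turn, using the nodes
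\[A_1\cap B_1,\quad A_1\cap B_3,\quad A_2\cap B_1,\quad A_1\cap B_2,\quad A_3\cap B_1.\]
At each step the growing component has a self-intersection of the opposite sign, and it contains respectively $9,8,7,6,5$ preimages of nodes. We are left with a sphere having one node of each sign, and a last tube gives the torus. In particular, the genus in Theorem~\ref{thm:genus} is not always the least possible.
\end{remark}

\section{Prescribing the group}\label{sec:groups}
Throughout this section $G$ is a finitely presented group normally generated by $\mu$. We write $C$ for the centraliser of $\mu$, and $\mu\wedge C\leq H_2(G)$ for the subgroup generated by the classes $\mu\wedge c$ with $c\in C$.

\subsection*{A classifying space}
The space $BG\cup_\mu D^2$ only produces surfaces with trivial normal bundle. We therefore replace the $2$-cell by a disc bundle, as in Brand's classifying spaces for branched coverings~\cite{Brand}.

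Let $\Lambda$ be the space of maps $S^1\to BG$ that are freely homotopic to $\mu$. It is path connected, and evaluation at $1\in S^1$ identifies $\pi_1(\Lambda)$ with $C$. The circle acts on $\Lambda$ by $(z\gamma)(w)=\gamma(wz)$, and the diagonal action makes $S^\infty\times\Lambda$ a principal circle bundle over its quotient $\overline\Lambda$. Let $D\to\overline\Lambda$ be the associated disc bundle. Define
\[M=M(G,\mu)=D\cup BG,\]
where $\partial D=S^\infty\times\Lambda$ is attached to $BG$ by $(e,\gamma)\mapsto\gamma(1)$. Let $u\in H^2(M)$ be the image of the Thom class of $D$.

Attaching $D$ kills $\mu$ and adds no generators, so $M$ is simply connected. The Thom isomorphism gives $H_2(M,BG)\cong\Z$ and $H_3(M,BG)\cong H_1(\overline\Lambda)$. Every loop in $\overline\Lambda$ lifts to a loop in $S^\infty\times\Lambda$, which corresponds to some $c\in C$. The boundary map to $H_2(G)$ sends it to the torus swept out by rotating this lift, which represents $\pm\mu\wedge c$. Thus the sequence of the pair $(M,BG)$ becomes
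\begin{equation}\label{eq:M}
0\longrightarrow H_2(G)/(\mu\wedge C)\longrightarrow H_2(M)\xrightarrow{\ u\ }\Z\longrightarrow H_1(G)\longrightarrow0,
\end{equation}
where $1\in\Z$ goes to the class of $\mu$.

Let $\Sigma$ be an embedded surface, possibly empty or disconnected, in a closed $4$-manifold $X=N\cup W$, where $N$ is a tubular neighbourhood and $W$ is the exterior. A $(G,\mu)$-colouring $h$ of $\Sigma$ determines a map $f\colon X\to M$, as follows. On $W$ put $f=h$. Choose an equivariant map $\kappa\colon\partial N\to S^\infty$; it is unique up to equivariant homotopy. Then
\[\partial N\longrightarrow S^\infty\times\Lambda,\qquad x\longmapsto\bigl(\kappa(x),\ w\mapsto h(wx)\bigr)\]
is equivariant, and it extends to a bundle map $N\to D$ which defines $f$ on $N$. By construction $f^*u=\PD[\Sigma]$.

Conversely, every map $f\colon X\to M$ is homotopic to one of this form. Indeed, by the Pontryagin--Thom argument we can make $f$ transverse to the zero section of $D$, with preimage $\Sigma$, and arrange that $f$ is a bundle map on $N$ and sends $W$ to $BG$. Equivariance then forces the bundle map on $\partial N$ to be given by the formula above, with $h=f|_W$.

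\begin{thm}\label{thm:criterion}
Let $X$ be a closed simply connected $4$-manifold. A class $\alpha\in H_2(X)$ is represented by a surface with group $(G,\mu)$ if and only if there is a map $f\colon X\to M(G,\mu)$ which is surjective on $H_2$ and satisfies $f^*u=\PD(\alpha)$.
\end{thm}

So the groups that occur depend only on the oriented homotopy type of the pair $(X,\alpha)$. The central extension argument in the proof follows the approach of Simon~\cite{Simon} for $S^4$.

\begin{proof}
Suppose that $\Sigma$ represents $\alpha$ and has group $(G,\mu)$. The classifying map of its complement is a colouring. The associated map $f$ induces a map from the sequence of the pair $(X,W)$ to that of $(M,BG)$. It is surjective on $H_2(W)\to H_2(G)$, by Hopf's theorem, and it is an isomorphism on the terms $\Z$ and $H_1$ in \eqref{eq:W} and \eqref{eq:M}. By the four lemma, $f_*\colon H_2(X)\to H_2(M)$ is surjective.

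Conversely, suppose that $f$ is given, and represent it by a coloured surface $(\Sigma,h)$. Then $[\Sigma]=\alpha$. The moves \ref{m:sphere} and \ref{m:handle} change $f$ only inside a ball, so they do not change $f_*$ on $H_2(X)$. By Lemma~\ref{lem:join}, we may assume that $\Sigma$ is connected and that $h_*\colon\pi\to G$ is surjective, where $\pi=\pi_1(W)$. Choose an oriented meridian $m\in\pi$ with $h_*(m)=\mu$. Whenever $w\in\pi$ satisfies $h_*(w)\in C$, a move \ref{m:handle} along an arc representing $w$ imposes the relation $[m,w]=1$ on $\pi$. We use such moves to kill the kernel $\Delta$ of $h_*$.

Since $\pi$ is finitely generated and $G$ is finitely presented, $\Delta$ is normally generated by finitely many elements $r_j$. Since $X$ is simply connected, $\pi$ is generated by finitely many conjugates $w_imw_i^{-1}$. Impose the relations $[m,w_i^{-1}r_jw_i]=1$, and keep the same notation for the new surface. Now the $r_j$ are central, so $\Delta$ is a finitely generated central subgroup. The five-term sequence of this central extension is
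\[H_2(\pi)\longrightarrow H_2(G)\xrightarrow{\ \partial\ }\Delta\longrightarrow H_1(\pi)\longrightarrow H_1(G)\longrightarrow0.\]
As $f_*$ is surjective, we have $u(H_2(M))=\alpha\cdot H_2(X)$. By \eqref{eq:W} and \eqref{eq:M}, the map $H_1(\pi)\to H_1(G)$ is an isomorphism, and so $\partial$ is surjective.

Let $\xi\in H_2(G)$. Its image in $H_2(M)$ is $f_*(x)$ for some $x\in H_2(X)$, and $\alpha\cdot x=0$ because $u$ vanishes on $H_2(G)$. So $x$ comes from some $x'\in H_2(W)$, and by \eqref{eq:M} we have $\xi-h_*(x')\in\mu\wedge C$. The class $h_*(x')$ comes from $H_2(\pi)$ and is killed by $\partial$. It follows that $\Delta=\partial(\mu\wedge C)$.

For a central extension, $\partial(\mu\wedge c)=[m,w]^{\pm1}$, where $w\in\pi$ is any lift of $c$. Thus $\Delta$ is generated by finitely many commutators $[m,w]$ with $h_*(w)\in C$. Killing these by moves \ref{m:handle} gives a surface in the class $\alpha$ with group $(G,\mu)$.
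\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Assume \ref{c:H2} and \ref{c:H3}. By \eqref{eq:M}, the class $u$ identifies $H_2(M)$ with $d\Z$. If $d=0$, apply Theorem~\ref{thm:criterion} to a constant map. Otherwise, write $u=dv$ with $v$ a generator of $H^2(M)\cong\Z$. Write $\alpha=d\beta$ with $\beta$ primitive, and put $k=\beta\cdot\beta=n/d^2$.

The map $\Omega_3(BG)\to H_3(G)$ is an isomorphism; see~\cite[Lemma 2.1]{HR}. So \ref{c:H3} says that $Y$ bounds a compact oriented $4$-manifold over $BG$. Gluing in the disc bundle gives a closed $4$-manifold $X_0$ containing a coloured surface of self-intersection $n$. The associated map $X_0\to M$ represents a class in $H_4(M)$ on which $u^2$ takes the value $n$, and hence on which $v^2$ takes the value $k$.

Let $\iota\colon S^2\to M$ be the generator of $\pi_2(M)\cong\Z$ dual to $v$, and let $\eta\colon S^3\to S^2$ be the Hopf map. Whitehead's exact sequence~\cite{Whitehead} for the simply connected space $M$ contains
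\[H_4(M)\longrightarrow\Gamma(\pi_2(M))\cong\Z\longrightarrow\pi_3(M),\]
where the second map sends $1$ to $\iota\circ\eta$. By naturality under the map $M\to\CC P^\infty$ classifying $v$, the first map is evaluation of $\pm v^2$. We conclude that $\iota\circ(k\eta)=0$.

The manifold $X$ is homotopy equivalent to a wedge of $2$-spheres with one $4$-cell attached. Let $b$ be the map from the wedge to $S^2$ that pulls the orientation class back to $\PD(\beta)$. The composite of the attaching map with $b$ has Hopf invariant $\pm k$, so it is $\pm k\eta$. Hence $\iota\circ b$ extends to a map $f\colon X\to M$ with $f^*v=\PD(\beta)$. Since $\beta$ is primitive and the intersection form is unimodular, $f$ is surjective on $H_2$. Theorem~\ref{thm:criterion} now gives the required surface.

Conversely, suppose that such a surface exists. The boundary of its tubular neighbourhood bounds the exterior, which gives \ref{c:H3}. If $X=\cptwo$ and $d\geq1$, then $H_2(M)$ is cyclic by Theorem~\ref{thm:criterion}, and $u$ maps it onto $d\Z\cong\Z$. So $u$ is injective, and \ref{c:H2} follows from \eqref{eq:M}.
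\end{proof}

\subsection*{Simple groups}
We verify the conditions of Theorem~\ref{thm:groups} using a finite Heisenberg subgroup, as in~\cite[Section 4]{HR}.

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
In both cases $P$ is a finitely presented non-abelian simple group, it contains the dihedral group of order eight, and $H_i(P)=0$ for $i=1,2,3$. For $V$ see~\cite{Higman,SW}, and for $M_{23}$ see~\cite{ATLAS,Milgram}. Choose generators $a,b$ of the dihedral subgroup, so that $z=[a,b]$ is its central involution.

Put $G=P\times\Z/d$, and let $\mu$ have coordinates $z\in P$ and the standard generator of $\Z/d$. The normal closure of $\mu$ contains $[P,z]=P$, so it is all of $G$. By the K\"unneth theorem, the projection $G\to\Z/d$ induces isomorphisms on homology in degrees at most $3$. In particular $H_1(G)\cong\Z/d$ and $H_2(G)=0$, so \ref{c:H2} holds.

Represent the given class by any surface of genus $g\geq1$, with exterior $W$, and let $Y=\partial W$. The group $\pi_1(Y)$ is generated by elements $a_i,b_i$ and the central fibre class $t$, subject to $\prod_i[a_i,b_i]=t^{\pm n}$. Define $\pi_1(Y)\to P$ by $a_1\mapsto a^n$, $b_1\mapsto b$ and $t\mapsto z$, sending the other generators to the identity. Together with $\pi_1(Y)\to H_1(W)=\Z/d$, this gives $\varphi\colon\pi_1(Y)\to G$ with $\varphi(t)=\mu$. The second coordinate extends over $W$, so $\varphi_*[Y]$ vanishes in $H_3(\Z/d)\cong H_3(G)$. Thus \ref{c:H3} holds as well.
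\end{proof}

\begin{remark}
Fixing the $4$-manifold does exclude some groups. Hughes and Ruberman~\cite[Proposition 4.1]{HR} realise $M_{22}$ by a surface of self-intersection one. However, $H_2(M_{22})\cong\Z/12$, and no element of $M_{22}$ has order divisible by $12$; see~\cite{ATLAS}. Each class $\mu\wedge c$ is annihilated by the order of $\mu$, so \ref{c:H2} fails for every $\mu$. Hence $M_{22}$ is not the group of any surface in $\cptwo$.
\end{remark}

\section{Surfaces of minimal genus}\label{sec:minimal}
In degree at least two, surfaces in $\cptwo$ with non-abelian group come from local knotting; compare~\cite{KR} and~\cite[Section 5]{HR}. Theorem~\ref{thm:torus} deals with degree one, so the possible degrees and genera can now be listed completely.

\begin{corollary}\label{cor:plane}
Let $d\geq1$ and $g\geq0$. There is a surface $\Sigma\subset\cptwo$ of degree $d$ and genus $g$ with $\pi_1(\cptwo-\Sigma)$ non-abelian if and only if
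\[g\geq\tfrac12(d-1)(d-2)\quad\text{and}\quad(d,g)\neq(1,0).\]
\end{corollary}
\begin{proof}
Every surface of degree $d$ satisfies the inequality, by the theorem of Kronheimer and Mrowka~\cite{KM}. The case $(1,0)$ was excluded in the introduction. Adding a trivial handle does not change the group, so it remains to realise the least permitted genus in each degree. For $d=1$ this is Theorem~\ref{thm:torus}, since the group there is non-trivial and perfect. For $d\geq2$, take the connected sum of a smooth plane curve, whose group is $\Z/d$, with the spun trefoil. The new group is the trefoil group modulo the $d$th power of a meridian. It surjects onto the $(2,3,d)$ triangle group, which is non-abelian.
\end{proof}

In other $4$-manifolds, prescribing the group can force the genus up.

\begin{prop}\label{prop:finite}
Let $\Sigma$ be a surface of genus $g$ and self-intersection $n$ in a closed simply connected $4$-manifold $X$. If $\pi_1(X-\Sigma)$ is finite and non-trivial, then
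\[|n|<8g+4\chi(X)+4|\sigma(X)|.\]
\end{prop}
\begin{proof}
Let $r$ be the order of the group and $e\geq2$ the order of a meridian. The universal cover of $X-\Sigma$ completes to a simply connected regular branched cover $\widetilde X\to X$. The preimage of $\Sigma$ has self-intersection $rn/e^2$. Counting cells and applying the $G$-signature theorem~\cite{Gordon}, we obtain the usual formulae
\[\frac{\chi(\widetilde X)}{r}=\chi(X)+\Bigl(1-\frac1e\Bigr)(2g-2),\qquad
\frac{\sigma(\widetilde X)}{r}=\sigma(X)-\Bigl(1-\frac1{e^2}\Bigr)\frac n3.\]
As $\widetilde X$ is simply connected, $|\sigma(\widetilde X)|<\chi(\widetilde X)$. Since $e\geq2$, this gives $|n|/4-|\sigma(X)|<\chi(X)+2g$.
\end{proof}

For example, the class $(1,k)$ in $S^2\times S^2$ is represented by a sphere. By Corollary~\ref{cor:simple} it is also represented by surfaces with group $M_{23}$, but all of these have genus greater than $|k|/4-2$. This argument says nothing about infinite groups such as those of Theorem~\ref{thm:genus}, and we leave the following open.

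\begin{quest}
Let $\alpha$ be a primitive class in a closed simply connected $4$-manifold, represented by a surface of genus $g\geq1$. Is $\alpha$ represented by a surface of the same genus whose complement is not simply connected?
\end{quest}

\end{document}
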